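\documentclass[final,5p,times,twocolumn,letterpaper]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cD}{{\cal D}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\e}{{\rm e}}
\newcommand{\dvol}{d{\rm vol}}
\newcommand{\head}[1]{\vspace{0.1in}\noindent{\it #1}}

\begin{document}
\begin{frontmatter}

\title{Sharp Thresholds for Smoothing through Slow Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working with the full Einstein-scalar equations in contracting spacetimes with two Killing fields, we prove that slow contraction with any $\varepsilon>3$ smooths all but an exponentially small fraction of the volume if the average downhill velocity of the scalar field exceeds an explicit threshold. On a slice of uniform transverse area the threshold is $3/\varepsilon$ times the attractor velocity, and it cannot be lowered. The inhomogeneities need not be small or of long wavelength. We also obtain a pointwise condition for complete smoothing, sharp in the absence of twist, and a wavelength-independent bound on the number of $e$-folds required.
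\end{abstract}

\end{frontmatter}

{\it Introduction.}
A cosmological phase accounts for the homogeneity, isotropy and flatness of the universe only if it produces them from initial states that have none of these properties. One would therefore like to know which states it smooths, and how fast.

Cook et al.~\cite{Cook} posed this question for slow (ekpyrotic) contraction \cite{Khoury,Erickson}, driven by a minimally coupled scalar field with
\begin{equation}
V(\phi)=-V_0\,\e^{-c\phi},\qquad V_0>0,\qquad c=\sqrt{2\varepsilon},
\end{equation}
in reduced Planck units. For $\varepsilon>3$ there is a flat Friedmann-Robertson-Walker (FRW) attractor with $-\dot\phi=c|H|$ and $V=(3-\varepsilon)H^2$. Their simulations, with two Killing fields, showed complete smoothing of a family of strongly inhomogeneous data for $\varepsilon\gtrsim13$ and sufficiently large mean downhill velocity. For $\varepsilon\gtrsim50$ it took fewer than ten $e$-folds.

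Earlier, Garfinkle et al.~\cite{GLPS} had found mixed outcomes. By neglecting gradients, they estimated that the ratio of smooth to unsmooth volume grows as $|H|^{1-3/\varepsilon}$. Later simulations enlarged the family of data, relaxed the symmetry and varied the potential \cite{Robust,Later}. Analytic results cover homogeneous models \cite{Lidsey}, the ultralocal fixed points \cite{Robust}, and ultrastiff fluid solutions built from data at the singularity \cite{HS}. The strongest theorem we know of is due to Beyer et al.~\cite{BGIO}, who proved that the attractor is nonlinearly stable. It needs no symmetry, but it concerns small perturbations.

In this paper we treat large inhomogeneities analytically, in the symmetry class of Refs.~\cite{Cook,GLPS}. For every $\varepsilon>3$, we prove that slow contraction is a
\begin{itemize}
\item[($i$)] {\it local smoother} (explicit bounds on one slab of Hubble thickness produce a smooth region, whatever lies outside);
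\item[($ii$)] {\it robust smoother} (one sharp inequality on the {\it average} initial velocity guarantees that smooth regions form and take over the volume);
\item[($iii$)] {\it complete smoother} (a pointwise inequality, sharp in the absence of twist, guarantees that no remnant survives); and,
\item[($iv$)] {\it rapid smoother} (deviations decay at the optimal rate, after a delay that does not depend on wavelength).
\end{itemize}
The main result is ($ii$). None of the four involves a limit of small amplitude, small gradients or large $\varepsilon$.

Several tools are borrowed. Areal time and light-cone continuation arguments come from the vacuum theory \cite{Moncrief,BCIM,IW}, as does the use of monotone sup norms on light cones \cite{Ringstrom}. Shifting $\phi$ by a multiple of the logarithm of the area is a device for generating exact solutions with exponential potentials \cite{FI}.

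\head{Evolution equations.}
We consider the future maximal development of smooth data on $\Sigma=T^3$ that are invariant under translations of two periodic coordinates $y^i$. The metric is
\begin{equation}
g=\bar g+\e^{-s}h_{ij}(dy^i+{\cal A}^i)(dy^j+{\cal A}^j),\quad \det h=1,
\end{equation}
where $\bar g$ is two-dimensional and $\e^{-s}$ is the area of the symmetry orbits. On any invariant spacelike surface, $3H$ is the expansion of the future unit normal and a dot is the derivative along that normal. A prime is the derivative with respect to proper length across the orbits. Throughout, we assume that the area initially decreases along both light rays normal to the orbits:
\begin{equation}\label{trap}
\dot s>|s'|\quad\text{on }\Sigma .
\end{equation}

The mixed Einstein equations say that the twists $J_i=\e^{-2s}h_{ij}\star d{\cal A}^j$ are constant. They need not vanish. Regard $\Phi=(\phi,h)$ as a map into the product of a line and a hyperbolic plane, with metric $d\phi^2+\frac14{\rm tr}(h^{-1}dh)^2$, and let $W=\frac14\e^{3s}h^{ij}J_iJ_j$. The standard reduction of the field equations gives, for any null vector $l$ of $\bar g$,
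\begin{subequations}\label{red}
\begin{align}
\bar\Box\,\e^{-s}&=-2(V+W)\,\e^{-s},\label{ra}\\
\bar\nabla^a(\e^{-s}\bar\nabla_a\Phi)&=\e^{-s}\,{\rm grad}(V+W),\label{rb}\\
l^al^b\bar\nabla_a\bar\nabla_b s&=\tfrac12(l^a\partial_as)^2+|l^a\partial_a\Phi|^2.\label{rc}
\end{align}
\end{subequations}
Gradients and norms refer to the target, and derivatives of target vectors are covariant. Write $\bar g=-\Omega\,du_+du_-$ and $s_\pm=\partial_\pm s$. The remaining equation is a wave equation for $\ln\Omega$ whose source contains only the fields and first derivatives of $s$ and $\Phi$.

By Eq.~\eqref{rc}, $\partial_\pm(s_\pm/\Omega)\ge0$. Hence $s_\pm>0$ everywhere and $s$ is a time function. Define
\begin{gather}
\cH^2=\frac{4s_+s_-}{\Omega},\quad D_\pm=\frac{\partial_\pm}{s_\pm},\quad \beta=\frac{\varepsilon-3}{2},\nonumber\\
K=-\frac{2V}{\cH^2},\quad T=\frac{2W}{\cH^2},\quad A_\pm=D_\pm\Phi+\frac c2\,\hat e,
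\end{gather}
where $\hat e$ is the unit vector in the $\phi$ direction. The scalar $\cH=(-\nabla s\cdot\nabla s)^{1/2}$ is the contraction rate of the orbits, equal to $2|H|$ in FRW. The attractor is $A_\pm=0$, $K=\beta$, $T=0$.

Equations \eqref{red} now read
\begin{align}
D_\mp\ln s_\pm&=1+K-T,\nonumber\\
\frac{\nabla_+\partial_-\Phi}{s_+s_-}&=\tfrac12(D_+\Phi+D_-\Phi)-\tfrac c2K\hat e-Tb,\label{null}\\
D_\pm\ln(s_\pm/\Omega)&=\tfrac12+|D_\pm\Phi|^2.\nonumber
\end{align}
Here $b=\frac12{\rm grad}\ln W$ is orthogonal to $\hat e$, has $|b|^2=\frac12$ and has bounded covariant derivative. Let $p=\frac c2\hat e+b$, so that $|p|^2=\beta+2$. Combining Eqs.~\eqref{null} with the definitions of $K$ and $T$, we obtain
\begin{subequations}\label{sys}
\begin{align}
D_\mp A_\pm&=-(K-T)A_\pm-Tp+\tfrac12(A_\mp-A_\pm),\label{eA}\\
D_\pm\ln K&=\beta-K+T-|A_\pm|^2,\label{eK}\\
D_\pm\ln T&=2-K+T-|A_\pm-p|^2,\label{eT}\\
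D_\pm\ln\cH^2&=\tfrac32+K-T+|A_\pm-\tfrac c2\hat e|^2.\label{eH}
\end{align}
\end{subequations}
Without twist, $T=0$ and Eq.~\eqref{eT} is dropped. The system is exact, with all spatial derivatives contained in $D_\pm$.

By {\it worldlines} we mean the integral curves of $\nabla s$, labeled by $x$. Then $\bar g=\cH^{-2}(-ds^2+\e^{2s}m^2dx^2)$ for some $m>0$, and $D_\pm=\partial_s\pm X$ with $X=\e^{-s}m^{-1}\partial_x$. A bundle of worldlines has proper volume $m\,dx/\cH$. On an {\it areal slice} $s={\rm const.}$, $d\xi=\e^sm\,dx$ is proper length in units of $\cH^{-1}$.

Set $E=\frac12(|A_+|^2+|A_-|^2)$, $P=\frac12(|A_+|^2-|A_-|^2)$ and $G=\frac12|A_+-A_-|^2$. Equations \eqref{ra} and \eqref{sys} give
\begin{equation}\label{em}
\partial_sm=m(K-T),\qquad \partial_s(mK)=mK(\beta-E),
\end{equation}
and, with $\zeta=p\cdot(A_++A_-)$,
\begin{align*}
\partial_s(mE)-\partial_x(\e^{-s}P)&=-m\,[(K-T)E+T\zeta+G],\\
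\partial_s(mT)&=mT(\zeta-\beta-E).
\end{align*}
The indefinite term $T\zeta$ cancels in the sum. For an invariant Cauchy surface, define
\begin{align}
\cE&=\oint\big[m(E+T)\,dx+\e^{-s}P\,ds\big]\ge0,\nonumber\\
\cI&=\oint m(\beta+K)\,dx-\cE .
\end{align}
By Stokes' theorem, their changes from one surface to a later one are
\begin{align}
\Delta\cE&=-\iint m\,(KE+\beta T+G)\,ds\,dx\le0,\label{mE}\\
\Delta\cI&=\iint m\,(2\beta K+G)\,ds\,dx\ge0.\label{mI}
\end{align}
The same computation on the causal past of a point bounds the flux along each light ray tangent to $D_\pm$:
\begin{equation}\label{flux}
\int_{\rm ray}\e^{-s}\big(|A_\pm|^2+T\big)\,ds\le\cE_{\rm base},
\end{equation}
where $\cE_{\rm base}$ is the integral over the base of that triangle. Also, $\Pi=-\int\dot\phi\,\dvol$ increases to the future, since $\Box\phi=V_{,\phi}>0$.

We need to know that the evolution does not end early. Let $s_1=\max_\Sigma s$.

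{\it If $\Pi_\Sigma>0$, or if $T\le K$ throughout the development, then every level set $s\in[s_1,\infty)$ is a compact Cauchy surface.}

To see this, put $u_\pm=t\pm z$, with $z$ unwrapped and $\Sigma$ at $t=0$. Suppose that $s$ is bounded on the past of a boundary point of the development. Equations \eqref{flux}, \eqref{eK} and \eqref{eT} bound $K$ and $T$ there. Gronwall's inequality applied to Eq.~\eqref{eA} bounds $A_\pm$, and Eqs.~\eqref{null} then bound $\ln s_\pm$ and $\ln\Omega$. The wave equation for $\ln\Omega$ bounds its first derivatives. A solution of a semilinear wave system in $1+1$ dimensions with bounded $C^1$ norm continues smoothly, which contradicts maximality.

By periodicity in $z$, there are two cases. Either $s\to\infty$ at finite $t$ on every line of constant $z$, and we are done, or the development fills $t\ge0$. In the second case, each slice of constant $t$ has a full period in the past of every sufficiently late point, so $s$ tends uniformly to some $s_*$.

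Let $L=\oint m\,dx$ on areal slices. If $T\le K$, then $L$ does not decrease. If $\Pi_\Sigma>0$, then $-\partial_s\phi\le c/2+\sqrt E$ gives
$\Pi_\Sigma\le cL/2+(L\cE_\Sigma)^{1/2}$. In either case $L\ge L_*>0$. Suppose $s_*<\infty$. Integrating $\partial_sm\ge-mT$ over the future light-cone triangle based on one period of the slice $s=\sigma$ gives
\[
2(\e^{-\sigma}-\e^{-s_*})\ge L_*-\cE_\Sigma\,(s_*-\sigma).
\]
This fails as $\sigma\to s_*$, so $s_*=\infty$.

\head{(i) Local smoother.}
We call a worldline {\it smoothed} if, uniformly on a neighborhood of it,
\begin{equation}\label{smooth}
|A_\pm|+|XA_\pm|+|K-\beta|+\sqrt T={\cal O}(\e^{-\beta s}).
\end{equation}
Equations \eqref{eH} and \eqref{em} then give, up to factors bounded above and below,
\begin{equation}\label{scal}
\cH\asymp\e^{\varepsilon s/2},\qquad m\asymp\e^{\beta s}\asymp\cH^{1-3/\varepsilon}.
\end{equation}
On areal slices $-3H/\cH=\partial_s\ln(\cH/m)\to\frac32$, so $\dot\phi/H\to c$ and $V/H^2\to3-\varepsilon$. The normalized shear is linear in $\partial_sh$, $\sqrt T$ and $2H/\cH+1$. The slices have the local form $d\ell^2+\e^{-s}h_{ij}dy^idy^j$, so their normalized curvature is controlled by $Xh$, $XXh$ and $X\ln\cH$. Thus the Hubble-normalized shear, scalar gradient and spatial curvature decay at least as fast as $|H|^{-(1-3/\varepsilon)}$. By the Gauss-Codazzi equations, so does the normalized Weyl tensor.

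{\bf Result 1.} {\it Suppose that
\begin{equation}\label{local}
|A_\pm|<\frac{\beta}{\sqrt{\beta+2}},\qquad T<\frac{\beta}{2\beta+2}\,K
\end{equation}
on $\Sigma$, or on a closed segment of an areal slice in a development that reaches $s=\infty$. Then Eq.~\eqref{smooth} holds uniformly in the future domain of dependence $\cD$. For a segment, every worldline at $\xi$-distance greater than one from both ends is smoothed.}

Let $r=T/K$. By compactness there is a $\rho<\beta/|p|$ such that initially $|A_\pm|<\rho$ and $r<\rho/(\rho+|p|)$. From Eqs.~\eqref{eK} and \eqref{eT},
\begin{equation}\label{er}
D_\pm r=-2(\beta-p\cdot A_\pm)\,r,
\end{equation}
so $r$ decreases exponentially while $|A_\pm|\le\rho$. Consider a first point at which, say, $|A_+|=\rho$. (Here and below, ``first'' refers to a time function on the compact causal past of a given point.) There $|A_-|\le\rho$, so Eq.~\eqref{eA} gives
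\[
D_-|A_+|\le-K\big[(1-r)\rho-r|p|\big]<0.
\]
This is impossible. Hence both bounds persist in $\cD$, and $T<K/2$.

Since $m$ does not decrease, light rays in $\cD$ obey
\begin{equation}\label{horizon}
|d\xi/ds|\le\e^{-(s-s_0)},
\end{equation}
with $\xi$ measured on the initial segment at $s=s_0$. They travel a $\xi$-distance of at most one, so the stated worldlines stay in the interior of $\cD$.

We have $\beta-\rho^2-K\le\partial_s\ln K\le\beta-K/2$ with $\rho^2<\beta$. Therefore $K$ stays between positive constants. Let $Y(s)$ be the maximum of $|A_\pm|$ on the section of $\cD$ at time $s$. Following a light ray backward from the maximum gives, for the upper left derivative,
\begin{equation}\label{eY}
dY/ds\le-Y\min(K-T)+|p|\max T .
\end{equation}
So $Y$ decays exponentially at some rate, and Eq.~\eqref{er} gives $T={\cal O}(\e^{-2\beta s})$. The identity
\begin{equation}\label{invK}
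(\partial_s+\beta)(K^{-1}-\beta^{-1})=(E-T)/K
\end{equation}
shows that $K-\beta$ also decays exponentially. Feeding this back into Eq.~\eqref{eY} gives $Y={\cal O}(\e^{-\beta s})$, and then Eq.~\eqref{invK} gives $K-\beta={\cal O}(\e^{-\beta s})$.

Finally, $[D_\pm,X]=-(1+K-T)X$, so $C_\pm=XA_\pm$ obeys
\begin{align*}
D_\mp C_\pm={}&-(1+2K-2T)C_\pm+\tfrac12(C_\mp-C_\pm)\\
&+{\cal O}(Y^2+T).
\end{align*}
The remainder contains $XK$ and $XT$, which Eqs.~\eqref{sys} give algebraically. It also contains $T\,Xp$ and a target curvature term of size $|X\Phi||A_\pm|$, where $X\Phi=\frac12(A_+-A_-)$. The argument that gave Eq.~\eqref{eY} yields $C_\pm={\cal O}(\e^{-2\beta s})$. This proves Result 1.

\head{(ii) Robust smoother.}
A robust smoother should not need a favorable slab to be present at the start. We now show that one is produced whenever
\begin{equation}\label{mean}
\big\langle-\dot\phi\big\rangle>\sqrt{\frac2\varepsilon}\;\Big\langle3|H|+s'\,{\rm artanh}\frac{s'}{\dot s}\Big\rangle ,
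\end{equation}
where brackets denote the proper volume average on $\Sigma$. If the orbit area is uniform on $\Sigma$, the condition is
\begin{equation}\label{mean2}
\big\langle-\dot\phi\big\rangle>\frac3\varepsilon\;c\,\big\langle|H|\big\rangle ,
\end{equation}
or $3/\varepsilon$ times the attractor velocity. The same ratio separates attracting from repelling Kasner-like fixed points of the ultralocal equations (see Ref.~\cite{Robust} for their analysis). For the conformally flat data of Ref.~\cite{Cook}, $-\int\dot\phi\,\dvol$ is proportional to the velocity parameter $Q_0$ used there.

We compare regions at the same contraction rate. Each worldline is stopped when $\cH$ first reaches a common value $\cH_{end}$, and is weighted by its proper volume at that moment.

{\bf Result 2.} {\it Let $\varepsilon>3$, and let the data, with arbitrary twist, satisfy $H<0$, Eq.~\eqref{trap} and Eq.~\eqref{mean}. Then the open set of smoothed worldlines is not empty. There is a constant $C$, depending on $\varepsilon$ and the data, with the following property. For all $0<\delta\le1$ and all large $\cH_{end}$, the worldlines that are smoothed and already satisfy
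\begin{equation}\label{close}
|K-\beta|+\int_s^\infty(E+T)\,d\tilde s\le\delta
\end{equation}
when stopped make up a volume fraction of at least}
\begin{equation}\label{frac}
1-C\,\delta^{-1}\,\cH_{end}^{-(1-3/\varepsilon)} .
\end{equation}

The proof has five steps.

First, we show that Eq.~\eqref{mean} means $\cI_\Sigma>0$. The normal to $\Sigma$ is $\cH(\cosh\eta\,\partial_s+\sinh\eta\,X)$, with $\tanh\eta=s'/\dot s$. Its divergence with respect to the volume element $m\cH^{-2}ds\,dx$ is
\[
3H=\eta'+\cH(K-T)\cosh\eta-\dot\cH/\cH .
\]
Substituting $\cH^2=2V_0\e^{-c\phi}/K$ and Eq.~\eqref{eK},
\begin{align}
6H-c\dot\phi-2\eta'=\cH\big[&(\beta+K-E-T)\cosh\eta\nonumber\\
&-P\sinh\eta\big].\label{dens}
\end{align}
On $\Sigma$ we have $m\,dx=\cH\cosh\eta\,\dvol$ and $\e^{-s}ds=\cH\sinh\eta\,\dvol$, so the right side integrates to $\cI_\Sigma$. Integrating $\eta'$ by parts, with $\dvol=\e^{-s}d\ell$,
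\[
\cI_\Sigma=\int_\Sigma\big(-c\dot\phi+6H-2\eta s'\big)\,\dvol .
\]
This is positive exactly when Eq.~\eqref{mean} holds. Equation \eqref{mean} also gives $\Pi_\Sigma>0$, so areal slices exist for all $s\ge s_1$.

Second, we show that a worldline can gain much weight $m$ only by approaching the attractor. By Eq.~\eqref{mE},
\[
f(x)=\int_{s_1}^\infty m\,(KE+\beta T)\,ds
\]
satisfies $\oint f\,dx\le\cE_\Sigma$. We discard the null set on which $f=\infty$. Equations \eqref{em} give $\partial_s[m(\beta-K)]=m(KE-\beta T)$. Thus, for a constant $C_0>0$,
\begin{equation}\label{F}
m\,|K-\beta|\le F(x)\equiv C_0+f(x).
\end{equation}
Suppose that $m\ge F/\alpha$ at some time $s$, where $0<\alpha\le\beta/4$. Since $\int mT\,ds\le F/\beta$, we have $m\ge F/(2\alpha)$ at all later times. From then on $K\ge\beta/2$, and
\begin{equation}\label{gain}
|K-\beta|\le2\alpha,\qquad\int_s^\infty(E+T)\,d\tilde s\le\frac{4\alpha}{\beta}.
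\end{equation}

Third, we show that $\int E\,ds<\infty$ on a set of worldlines of positive measure. Assume the opposite. By the second step, for almost every $x$ we have $m<4F/\beta$, and hence $mK\le5F$, at all times. The function $m+\int_{s_1}^smT\,d\tilde s$ is bounded and has derivative $mK>0$. Therefore $m$ has a limit $m_\infty$ and $\int mK\,ds<\infty$. Let an overline denote the average over $[s_1,s]$ at fixed $x$. By dominated convergence,
\[
\oint\overline{m(\beta+K)}\,dx\longrightarrow\beta\oint m_\infty\,dx .
\]
On the other hand, $mK$ is bounded and $\partial_s\ln(mK)=\beta-E$. So $\liminf\overline E\ge\beta$ and $\liminf\overline{mE}\ge\beta m_\infty$. Fatou's lemma gives $\limsup\overline\cI\le0$. This contradicts $\cI\ge\cI_\Sigma>0$, which holds by Eq.~\eqref{mI}.

Fourth, we show that almost every worldline with $\int E\,ds<\infty$ is smoothed. By Eq.~\eqref{em}, $\e^{-\beta s}mK$ decreases to a limit $\chi(x)$, which is positive exactly on these worldlines. Let $x_0$ be a Lebesgue point of both $f$ and $\chi$, with $\chi(x_0)>0$. Equation \eqref{F} implies $K(s,x_0)\to\beta$. Consider the intervals
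\[
U_n=\Big\{|x-x_0|\le\frac{8\beta}{\chi(x_0)}\,\e^{-2n(1+\beta)}\Big\}.
\]
Because $\int_{U_n}f\,dx={\cal O}(|U_n|)$, there are times $\tau_n\in[2n,2n+1]$ at which
\begin{equation}\label{small}
\int_{U_n}(KE+\beta T)\,d\xi={\cal O}(\e^{-2\beta n}).
\end{equation}
Since $|\partial_\xi K|=K|P|\le KE$, we get $K\to\beta$ uniformly on $\{\tau_n\}\times U_n$. For large $n$, then, $m\ge\chi\e^{\beta\tau_n}/(2\beta)$ there, and the mean of $\chi$ on each half of $U_n$ exceeds $\chi(x_0)/2$. Each half consequently has $\xi$-length at least two.

Let $S_n\subset\{\tau_n\}\times U_n$ be the segment extending a $\xi$-distance two to either side of $x_0$. Equation \eqref{small} gives $\int_{S_n}(E+T)\,d\xi\to0$. Equation \eqref{eT} gives $|\partial_\xi\ln T|\le E+2|p|\sqrt E$, so $T\to0$ uniformly on $S_n$.

Now take the domain of dependence of $S_n$ up to time $\tau_{n+1}$, noting that $1\le\tau_{n+1}-\tau_n\le3$. By Eq.~\eqref{flux}, $\int(|A_\pm|^2+T)\,ds\to0$ uniformly along its $D_\pm$ rays. Equations \eqref{eK} and \eqref{eT} then give $K\to\beta$ and $T\to0$ uniformly in this domain. In particular $K\ge T$, so by Eq.~\eqref{horizon} the domain contains the worldlines that start within $\xi$-distance one of $x_0$. Their $\xi$-distances grow by a factor of at least $\e>2$, so it also contains $S_{n+1}$. For $Y_n=\max_{S_n}|A_\pm|$, Eq.~\eqref{eY} yields
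\[
Y_{n+1}\le\e^{-\beta/2}\,Y_n+o(1).
\]
Hence $Y_n\to0$. For large $n$, $S_n$ satisfies Eq.~\eqref{local}, and $x_0$ is smoothed by Result 1.

Fifth, we count the volume. For unit timelike $v$, $R_{\mu\nu}v^\mu v^\nu=(v^\mu\partial_\mu\phi)^2-V>0$. Hawking's theorem \cite{HE} therefore bounds the length of every timelike curve from $\Sigma$ by $1/\min_\Sigma|H|$. So $\int ds/\cH<\infty$, and each worldline does reach $\cH_{end}$, at a time later than $s_1$ if $\cH_{end}$ is large.

Take $\alpha=\delta/(2+4/\beta)$. By Eq.~\eqref{gain} and the fourth step, almost every worldline that is unsmoothed or violates Eq.~\eqref{close} has $m<F/\alpha$ when stopped. These worldlines have total volume at most $\oint F\,dx/(\alpha\cH_{end})$. By Eq.~\eqref{scal}, a neighborhood of one smoothed worldline already has volume at least a constant times $\cH_{end}^{-3/\varepsilon}$. The ratio of the two gives Eq.~\eqref{frac} and proves Result 2.

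\head{(iii) Complete smoother.}
Smoothing is complete if every worldline is smoothed. Result 1 shows that Eq.~\eqref{local} on $\Sigma$ suffices, with or without twist. Without twist, we can find the best possible bound on $|A_\pm|$.

{\bf Result 3.} {\it Twist-free data are completely smoothed if
\begin{equation}\label{point}
|A_\pm|<\sqrt\beta+\sqrt K
\end{equation}
at each point of $\Sigma$. For homogeneous data, meaning $X\Phi=0$ and constant $\partial_s\Phi$ on an areal slice, the condition is also necessary.}

Put $\kappa=\sqrt K$ and $w_\pm=|A_\pm|-\kappa$. Choose $0<\rho<\sqrt\beta$ with $w_\pm<\rho$ on $\Sigma$. At a first point where, say, $w_+=\rho$, we have $|A_-|\le|A_+|=\rho+\kappa$. Equations \eqref{eA} and \eqref{eK} give
\begin{align}
D_-w_+&\le-\kappa^2(\rho+\kappa)-\tfrac12\kappa\big[\beta-\kappa^2-(\rho+\kappa)^2\big]\nonumber\\
&=-\tfrac12\kappa\,(\beta-\rho^2)<0,\label{touch}
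\end{align}
which is impossible. So $|A_\pm|<\rho+\kappa$ everywhere. Then $\partial_s\ln K\ge\beta-\kappa^2-(\rho+\kappa)^2$, which is positive for small $\kappa$, so $K$ has a positive lower bound. By Eq.~\eqref{eY}, $Y\to0$, and Result 1 applies on a late areal slice.

For homogeneous data the same calculation gives the equality $\partial_sw=-\frac12\kappa(\beta-w^2)$. Thus $w\ge\sqrt\beta$ is preserved, and such data never smooth. This proves Result 3.

These homogeneous solutions also show that {\it the factor $3/\varepsilon$ in Eq.~\eqref{mean2} cannot be lowered}. Take $A_\pm=(\sqrt\beta+\sqrt K)\hat e$, for which no worldline is smoothed. Equation \eqref{dens} gives $6H-c\dot\phi=-2\sqrt{\beta K}\,\cH$. As the initial $K$ tends to zero, $-\dot\phi/\cH\to c/2-\sqrt\beta>0$. Hence $H<0$ and $-\dot\phi/(c|H|)\to6/c^2=3/\varepsilon$.

In terms of the downhill velocities $q_\pm=-D_\pm\phi$, Eq.~\eqref{point} reads
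\[
cq_\pm+K+2\sqrt{\beta K}>\tfrac32+q_\pm^2+|D_\pm h|^2 .
\]
For fixed $q_\pm\ge0$, $K$ and $D_\pm h$, this becomes easier to satisfy as $\varepsilon$ grows, in line with the trend found numerically in Ref.~\cite{Cook}.

There is a local converse. Let $a_\pm=\hat e\cdot A_\pm=c/2-q_\pm$, and suppose that twist-free data satisfy
\begin{equation}\label{fail}
q_\pm<c/2-\sqrt\beta-\sqrt K
\end{equation}
on a closed segment of an areal slice. Choose $\rho>\sqrt\beta$ with $a_\pm-\kappa>\rho$ there. At a first point where $a_+-\kappa=\rho$, we have $a_-\ge a_+>0$. The calculation in Eq.~\eqref{touch} now gives $D_-(a_+-\kappa)\ge\frac12\kappa(\rho^2-\beta)>0$, which is again impossible. So $|A_\pm|>\rho$ in the domain of dependence, and $K\to0$ exponentially. Worldlines more than unit $\xi$-distance from the ends never smooth. This is a rigorous version of the trapping of fast uphill regions observed in Ref.~\cite{Cook}.

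Because $c/2>\sqrt\beta$, slow downhill motion can be trapped too. On an areal slice, take $\Phi$ constant, $K$ constant and small, and $A_\pm=a(\xi)\hat e$ with $0\le a<c/2$. The momentum constraint $X\ln K=-P$ holds. The Hamiltonian constraint fixes $-6H/\cH=\frac32+(c/2-a)^2-K>0$. Let $a>\sqrt\beta+\sqrt K$ on a segment of $\xi$-length three, and let $a=0$ on another that is long enough to make $\cI>0$. The field rolls downhill everywhere and Result 2 applies, yet an open region stays unsmoothed. Thus downhill motion alone does not imply complete smoothing for any $\varepsilon$, and the exceptional set in Result 2 cannot be removed.

\head{(iv) Rapid smoother.}
Smoothing must finish early enough to leave time for the observed fluctuations to be generated. In the cyclic setting of Ref.~\cite{Cook}, about 60 $e$-folds are available. Let $\fN=\ln(\cH/\cH_{beg})$ count the $e$-folds along a worldline.

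{\bf Result 4.} {\it Let twist-free data on an areal slice satisfy $|A_\pm|^2\le\gamma\beta$ and $\lambda\beta\le K\le\beta$, where $0<\gamma,\lambda<1$. Then, on every worldline and at all times,
\begin{equation}\label{rapid}
\max\Big\{\frac{|A_\pm|}{\sqrt\beta},\frac{|K-\beta|}{2\beta}\Big\}\le\e^{\fN_*-(1-3/\varepsilon)\fN},
\end{equation}
where}
\[
\fN_*=\ln\frac1\lambda+\Big(\sqrt\gamma+\frac{3\gamma}2\Big)\Lambda,\quad
\Lambda=\frac{\ln(1/\lambda)}{(1-\gamma)(1-\lambda)} .
\]

Set $s=0$ initially. Equation \eqref{eK} preserves $K\le\beta$. Let $k(s)=\min_xK$ and $\mu=\exp\int_0^sk\,d\tilde s$. By Eq.~\eqref{eY}, $Y\le\sqrt{\gamma\beta}/\mu$. Writing $s$-derivatives as subscripts, we have $k_s\ge k(\beta-k-Y^2)$ almost everywhere. Hence $\mu_{ss}\ge\beta\mu_s(1-\gamma/\mu^2)$, and one integration gives
\begin{align}
\mu_s&\ge\beta\big[\lambda+(\mu-1)(1-\gamma/\mu)\big]\nonumber\\
&\ge\beta\,(\mu-1+\lambda)(1-\gamma/\mu).\label{mu}
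\end{align}
In particular $k\ge\beta(1-2/\mu)$, so the left side of Eq.~\eqref{rapid} is at most $1/\mu$. Equation \eqref{mu} also implies
\begin{gather*}
\beta\int_0^\infty\frac{ds}{\mu}\le\int_1^\infty\frac{d\mu}{(1-\gamma)\,\mu\,(\mu-1+\lambda)}=\Lambda,\\
\beta s\le\ln(\mu/\lambda)+\gamma\Lambda .
\end{gather*}
By Eq.~\eqref{eH}, $2\partial_s\fN\le\varepsilon+cY+Y^2$. Integrate, multiply by $\beta/\varepsilon<\frac12$, and use $c\sqrt\beta<\varepsilon$:
\[
(1-3/\varepsilon)\,\fN\le\beta s+\big(\sqrt\gamma+\tfrac12\gamma\big)\Lambda\le\ln\mu+\fN_* .
\]
This proves Result 4.

The exponent is optimal, because $m|A_\pm|$ is constant for homogeneous twist-free solutions. The delay $\fN_*$ depends neither on $\varepsilon$ nor on the wavelengths in the data. As an example, take $\varepsilon=50$, $\gamma=\frac12$ and $\lambda=0.1$. This allows $q_\pm$ to differ from its attractor value by 68\%, and $K$ by a factor of ten. Then $\fN_*<9.8$. The bound \eqref{rapid} is below $10^{-2}$ after 16 $e$-folds and below $10^{-20}$ after 60.

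\head{Discussion.}
In the symmetry class where it was first tested numerically, the robustness of slow contraction follows from two exact features of the field equations. The negative potential damps the shifted null derivatives $A_\pm$ at the same rate $K$ at which it increases the volume weight $m$. In addition, the integral $\cI$, which measures the excess of the mean downhill velocity over its critical value, cannot decrease. If $\cI$ starts positive, the potential cannot become negligible everywhere, and the regions where it stays important come to hold nearly all the volume.

This confirms the growth rate estimated in Ref.~\cite{GLPS} without assuming ultralocality. It also shows that no lower bound on $\varepsilon$ beyond $\varepsilon>3$ is needed. A steeper potential lowers the required velocity: at $\varepsilon=50$, Eq.~\eqref{mean2} asks for 6\% of the attractor value on average, and the field may run rapidly uphill in parts of space.

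The results have definite limits. They are classical, and they assume two Killing fields and Eq.~\eqref{trap}, so they do not contain the small-data theorem of Ref.~\cite{BGIO}. We compare volumes at equal $\cH$, whereas the simulations use equal mean curvature. Result 2 is sharp with twist allowed, but the condition \eqref{local} for complete smoothing with twist is only sufficient. Whether a mean velocity threshold survives without symmetry is not settled here.

\end{document}
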